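# Identification of the reporting probability in underreported count time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stationary branching process with immigration in which each case is reported independently with an unknown probability. The immigration law, the offspring law and the lags are all unknown, and offspring may be arbitrarily dependent up to an unknown finite lag. We show that the reported counts determine the whole model, including the reporting probability, with two exceptions. Either there is no transmission, or no case has more than one offspring and the immigration is Poisson. The proof uses the joint probability generating function of the counts. A weighted $L_2$ norm of generating function moments with exponential instruments gives a consistent estimator.

## 1 Introduction

Let $\{X_t\}$ be a stationary series of counts, such as daily numbers of infections. Suppose that we observe only $\{Y_t\}$, where, independently over $t$,
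$$Y_t\mid\{X_s\}\sim \mathrm{Binomial}(X_t,\pi). \tag{1}$$
We ask whether the law of $\{Y_t\}$ determines the reporting probability $\pi$, and hence the true incidence. For independent counts it does not, so any information has to come from the dynamics. We study the question for branching dynamics. These include the Poisson autoregression (Fokianos et al., 2009), INAR models (Alzaid and Al-Osh, 1990; Du and Li, 1991), and the renewal models of epidemiology with or without superspreading (Lloyd-Smith et al., 2005; Cori et al., 2013).

Existing positive results fix a parametric model. Fernández-Fontelo et al. (2016) estimate reporting parameters for a hidden Poisson INAR(1) process. Slater and Bebeziqi (2025) and Fingold and Slater (2026) treat thinned Poisson autoregressions. Related parametric work includes Baldassarri et al. (2026) and, by generating functions, Boudreau and St-Onge (2026).

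Two results suggest that such estimates may only reflect the chosen model. Bracher (2019) showed that a thinned Poisson INAR(1) process is also a completely reported INAR($\infty$) process. Bracher and Held (2021) showed that endemic-epidemic models with different reporting probabilities can share their second-order properties, and they take $\pi$ from external information. Wilting and Priesemann (2018) estimate the reproduction number without recovering $\pi$. To our knowledge it has remained open whether $\pi$ is identified when the offspring law and the lags are unspecified.

We settle this question for a large nonparametric class. Apart from independent counts, the mechanism found by Bracher is the only obstruction. In particular, $\pi$ is identified as soon as one case can cause two others. We also show that our one restriction on the lags cannot be removed.

Our estimator uses an idea of Hudecová, Hušková and Meintanis (2023), who build on Bierens (1982). They describe the conditional law of a count through the bounded moments of $u^{Y_t}$ against exponential functions of the past, and they measure misfit by a weighted $L_2$ norm. Their purpose is to test a model for completely observed counts. Under (1) the conditional law is intractable, but these moments remain explicit. For identification we expand the joint probability generating function at the origin, which corresponds to a long period without reports. There complete and incomplete reporting can be told apart.

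Section 2 specifies the model and Section 3 contains the identification results. Estimation is treated in Section 4 and the Poisson autoregression in Section 5. Section 6 concludes. All proofs are in the Appendix.

## 2 Model specification

At each time $t\in\mathbb Z$ a number $I_t$ of cases is imported. The $I_t$ are i.i.d. with probability generating function (PGF) $g$. Independently of everything else, a case at time $t$ causes $\xi_k$ cases at time $t+k$, for $k\ge1$. Write
$$f(s_1,s_2,\dots)=\mathbb E\prod_{k\ge1}s_k^{\xi_k},\qquad N=\sum_{k\ge1}\xi_k,\qquad m_k=\mathbb E\xi_k .$$
Let $X_t$ be the total number of cases at time $t$, and let $Y_t$ follow (1). The parameter is $\vartheta=(\pi,g,f)$.

**Assumption 1.** $0<\pi\le1$, $0<g(0)<1$, $\lambda=\mathbb EI_t<\infty$ and $m=\mathbb EN<1$.

A case together with all its descendants is called a *family*. Let $\nu_k$ be the expected number of family members $k$ steps after the founder, so that $\nu_0=1$ and $\sum_k\nu_k=1/(1-m)$. Families are finite and $\mathbb EX_t=\lambda/(1-m)$. The series $\{Y_t\}$ is a shift-invariant function of an i.i.d. sequence, so it is stationary and ergodic.

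**Assumption 2.** There are an integer $L\ge0$, a probability sequence $(w_k)_{k>L}$ and a PGF $f_0$ in $L+1$ variables such that
$$f(s_1,s_2,\dots)=f_0\Big(s_1,\dots,s_L,\sum_{k>L}w_ks_k\Big).$$

Thus the offspring up to lag $L$ and the number of later offspring have an arbitrary joint law. Only the lags of the later offspring must be i.i.d. None of $L$, $w$ and $f_0$ is known.

The choice $L=0$ gives renewal models with any offspring law and any generation interval, including all stationary linear Poisson INGARCH models. Every offspring law with bounded lags also satisfies Assumption 2. We write $\mathcal M$ for the class of all $\vartheta$ that satisfy both assumptions.

## 3 Identification

### 3.1 Characterization

Put $\boldsymbol Z_{t,p}=(Y_{t-1},\dots,Y_{t-p})^\top$ and
$$\Psi_p(u,\boldsymbol v;\vartheta)=\mathbb E_\vartheta\big[u^{Y_t}e^{\mathrm i\boldsymbol v^\top\boldsymbol Z_{t,p}}\big],\qquad u\in(0,1),\ \boldsymbol v\in\mathbb R^p,\ p\ge0 .$$
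These are the moments behind the characterization of Hudecová et al. (2023). By the uniqueness theorems for PGFs and Fourier transforms, two models give the same law to $\{Y_t\}$ if and only if all their $\Psi_p$ agree. We then call the models *equivalent*.

The moments follow from the usual branching recursion. Let $|z_t|\le1$, with $z_t=1$ for all but finitely many $t$. Then
$$\mathbb E\prod_tz_t^{Y_t}=\prod_tg(\varphi_t),\qquad \varphi_t=(1-\pi+\pi z_t)\,f(\varphi_{t+1},\varphi_{t+2},\dots), \tag{2}$$
with $\varphi_t=1$ for large $t$. Here $\varphi_t$ is the joint PGF of the reported members of a family founded at time $t$. The choice $z_0=u$, $z_{-j}=e^{\mathrm iv_j}$ gives $\Psi_p$.

### 3.2 Main results

Call $\vartheta\in\mathcal M$ *exceptional* if one of the following holds:

- $N=0$ almost surely;
- $N\le1$ almost surely and $I_t$ is Poisson.

**Theorem 3.1.** *If $\vartheta\in\mathcal M$ is not exceptional, then no other element of $\mathcal M$ is equivalent to it.*

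The competing models may have any reporting probability, any $L$, and any import and offspring laws. No moments beyond the first are required.

The idea of the proof is as follows. Condition on a long period in which the only reports are one case at time $0$ and two related cases at a distant time $k$. Under complete reporting both must be children of the first case, which requires two long links. Under incomplete reporting they may descend from an unreported case shortly before time $k$, which requires only one. No choice of the lag distribution can make up for this difference.

The next result shows that the exceptions are real. It extends the observation of Bracher (2019) and rests on the classical fact that a thinned renewal process is again a renewal process.

**Theorem 3.2.** *If $\vartheta\in\mathcal M$ is exceptional, then for every $\tilde\pi\in[\pi,1]$ there is an equivalent exceptional model with reporting probability $\tilde\pi$.*

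Hence the reporting probabilities compatible with an exceptional model form an interval with right end point $1$.

The two standard INAR($p$) models fall on different sides. With Poisson innovations, the model of Alzaid and Al-Osh (1990) is exceptional. The model of Du and Li (1991) is identified whenever two of its coefficients are positive.

### 3.3 The role of Assumption 2

Let a case be infectious for $D\ge1$ periods, with $\mathbb P(D>k)=\delta^k$. At each lag $1,\dots,D$ let it cause an independent geometric number of cases with mean $b>0$, where $b+\delta<1$. Take $g(s)=\{1+b(1-s)\}^{-\alpha}$ with $\alpha>0$.

**Proposition 3.3.** *The law of $\{Y_t\}$ in this model depends only on $\alpha$, $b+\delta$ and $\pi b(1-\delta)$.*

For $\delta=0$ the model lies in $\mathcal M$ and is not exceptional. If $\pi<1$, it is nevertheless equivalent to a completely reported model with $\delta>0$, which satisfies Assumption 1. So Theorem 3.1 fails without Assumption 2. The example is a discrete-time analogue of a known ambiguity of sampled birth-death processes (Stadler, 2009).

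## 4 Estimation

Given $Y_1,\dots,Y_T$, let
$$\widehat\Psi_p(u,\boldsymbol v)=\frac1T\sum_{t=p+1}^Tu^{Y_t}e^{\mathrm i\boldsymbol v^\top\boldsymbol Z_{t,p}},$$
with empty sums equal to zero. Let $W_p$ be a positive probability density on $(0,1)\times\mathbb R^p$, and define
$$\Delta_T(\vartheta)=\sum_{p\ge0}2^{-p}\iint\big|\widehat\Psi_p(u,\boldsymbol v)-\Psi_p(u,\boldsymbol v;\vartheta)\big|^2W_p(u,\boldsymbol v)\,\mathrm d\boldsymbol v\,\mathrm du .$$
We write this as $\|\widehat\Psi-\Psi(\vartheta)\|^2$, in the corresponding Hilbert space $\mathcal H$. Minimizing a criterion of this type follows Domínguez and Lobato (2004).

Measure the distance between two models by
$$d(\vartheta,\tilde\vartheta)=|\pi-\tilde\pi|+\sum_i(1+i)\,|\mathbb P(I=i)-\tilde{\mathbb P}(I=i)|+\sum_x(1+\|x\|_1)\,|\mathbb P(\xi=x)-\tilde{\mathbb P}(\xi=x)| .$$

**Theorem 4.1.** *Let $\Theta\subset\mathcal M$ be compact for $d$, and let the true value $\vartheta_0\in\Theta$ be non-exceptional. If $\widehat\vartheta_T$ minimizes $\Delta_T$ over $\Theta$, then $d(\widehat\vartheta_T,\vartheta_0)\to0$ almost surely.*

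In particular, the reporting probability and the mean true incidence are estimated consistently. The set $\Theta$ need not be finite-dimensional. In parametric families the usual rate holds generically.

**Theorem 4.2.** *Let $U\subset\mathbb R^q$ be open. Let $\tau\mapsto\vartheta(\tau)$ map $U$ one-to-one into the non-exceptional models with $\mathbb EI^2+\mathbb EN^2<\infty$. Assume that $\tau\mapsto\Psi(\vartheta(\tau))\in\mathcal H$ is continuously differentiable. Then there is a dense open set $U_0\subset U$ with the following property. If $\tau_0\in U_0$ is the true value and $\widehat\tau_T$ minimizes $\Delta_T$ over a compact subset of $U$ containing $\tau_0$, then $\widehat\tau_T-\tau_0=O_{\mathsf P}(T^{-1/2})$.*

**Remark 4.3.** Uniform inference over all of $\mathcal M$ is impossible. Take the model of Section 3.3 with $\delta=0$ and $\pi<1$, and truncate its completely reported equivalent at lag $L$. The truncated models lie in $\mathcal M$ and have reporting probability $1$. By Lemma A.6, their laws of $(Y_1,\dots,Y_T)$ converge to the original one as $L\to\infty$. So at the original model, a confidence set for $\pi$ that is valid throughout $\mathcal M$ contains $1$ with at least the nominal probability, for every $T$.

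## 5 Application to the Poisson autoregression

Suppose that, given the past, $X_t$ is Poisson with mean $\lambda+\sum_km_kX_{t-k}$, where $0<m<1$. Then
$$f(s)=\exp\sum_km_k(s_k-1),$$
so Theorem 3.1 applies, whatever the order of the model.

Within this subclass $\pi$ has a closed form. Let $\kappa_i$ be the limit of $n^{-1}$ times the $i$th factorial cumulant of $Y_1+\dots+Y_n$.

**Proposition 5.1.** *With $\beta=1-(\kappa_1\kappa_3/\kappa_2^2-2)^{1/2}$, we have*
$$m=\frac{1-2\beta}{1-\beta},\qquad \pi=\frac{\kappa_2\,\beta^2}{\kappa_1(1-2\beta)} .$$

The formula does not involve the lags. It uses a third-order quantity, which is why second-order methods do not see it.

## 6 Discussion and conclusion

Within $\mathcal M$, the reported counts determine the reporting probability unless there is no transmission, or transmission runs in unbranched chains started by Poisson imports. Lack of identification at second order therefore does not imply lack of identification.

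The result concerns stationary dynamics, and reporting that is immediate and independent of transmission. It does not cover reporting delays or transmission within one time step. Identification also says little about precision in short series, which we have not studied numerically. Efficient estimation and an extension to covariates are left open.

## References

Alzaid, A. A. and Al-Osh, M. (1990). An integer-valued pth-order autoregressive structure (INAR(p)) process. *J. Appl. Probab.* 27, 314–324.

Baldassarri, S., Mandjes, M. and Wang, J. (2026). Parameter inference for partially observed branching processes. arXiv:2607.08157.

Bierens, H. J. (1982). Consistent model specification tests. *J. Econometrics* 20, 105–134.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Boudreau, M. C. and St-Onge, G. (2026). Probability generating functions for epidemiological time series. arXiv:2610.17138.

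Bracher, J. (2019). Comment on "Under-reported data analysis with INAR-hidden Markov chains". *Stat. Med.* 38, 893–898.

Bracher, J. and Held, L. (2021). A marginal moment matching approach for fitting endemic-epidemic models to underreported disease surveillance counts. *Biometrics* 77, 1202–1214.

Cori, A., Ferguson, N. M., Fraser, C. and Cauchemez, S. (2013). A new framework and software to estimate time-varying reproduction numbers during epidemics. *Am. J. Epidemiol.* 178, 1505–1512.

Daley, D. J. and Vere-Jones, D. (2003). *An Introduction to the Theory of Point Processes*, Vol. I. Springer.

Domínguez, M. A. and Lobato, I. N. (2004). Consistent estimation of models defined by conditional moment restrictions. *Econometrica* 72, 1601–1615.

Du, J.-G. and Li, Y. (1991). The integer-valued autoregressive (INAR(p)) model. *J. Time Ser. Anal.* 12, 129–142.

Fernández-Fontelo, A., Cabaña, A., Puig, P. and Moriña, D. (2016). Under-reported data analysis with INAR-hidden Markov chains. *Stat. Med.* 35, 4875–4890.

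Fingold, J. and Slater, J. J. (2026). Sequential importance sampling for thinned count autoregressions via latent Gaussian transformations. arXiv:2608.14898.

Fokianos, K., Rahbek, A. and Tjøstheim, D. (2009). Poisson autoregression. *J. Amer. Statist. Assoc.* 104, 1430–1439.

Hudecová, Š., Hušková, M. and Meintanis, S. G. (2023). Specifications tests for count time series models with covariates. arXiv:2310.10331.

Lloyd-Smith, J. O., Schreiber, S. J., Kopp, P. E. and Getz, W. M. (2005). Superspreading and the effect of individual variation on disease emergence. *Nature* 438, 355–359.

Slater, J. J. and Bebeziqi, S. (2025). Modelling under-reported data: pitfalls of naïve approaches and a new statistical framework for epidemic curve reconstruction. Preprint.

Stadler, T. (2009). On incomplete sampling under birth-death models and connections to the sampling-based coalescent. *J. Theor. Biol.* 261, 58–66.

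Wilting, J. and Priesemann, V. (2018). Inferring collective dynamical states from widely unobserved systems. *Nat. Commun.* 9, 2325.

## Appendix: Proofs

We first prove six lemmas. A tilde marks the quantities of a second model.

**Lemma A.1.** *If $\vartheta$ and $\tilde\vartheta$ are equivalent and $\pi\le\tilde\pi$, then $(\pi/\tilde\pi,g,f)$ and $(1,\tilde g,\tilde f)$ are equivalent.*

*Proof.* Let $P$ and $\tilde P$ be the joint PGFs of $(X_1,\dots,X_n)$ in the two models, and put $\theta=\pi/\tilde\pi$. Equivalence gives $P(1-\theta+\theta s)=\tilde P(s)$ for $s\in[1-\tilde\pi,1]^n$. Both sides are analytic in the open unit polydisc, so they agree there. ∎

From now until the end of Lemma A.5, $z=(z_t)$ has entries in $[0,1]$ and is *zero* outside a finite set $F$. With $0^0=1$, define
$$\Lambda(z)=\lim_{n\to\infty}\log\frac{\mathbb E\prod_{|t|\le n}z_t^{Y_t}}{\mathbb P(Y_t=0,\ |t|\le n)} .$$
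Equivalent models have the same $\Lambda$. Its Taylor coefficients are analogues of the Khinchin measures of a finite point process (Daley and Vere-Jones, 2003).

Let $\varphi_*$ be the probability that no member of a family is reported. Then $\varphi_*=(1-\pi)f(\varphi_*,\varphi_*,\dots)$. Since $f(0)\ge1-m>0$, we have $0<\varphi_*<1$ if $\pi<1$. If $\pi=1$, then $\varphi_*=0$.

**Lemma A.2.** *The limit exists, and*
$$\Lambda(z)=\sum_t\{\log g(\varphi_t)-\log g(\varphi_*)\},$$
*where $\varphi_t$ solves the recursion in (2) with $\varphi_t=\varphi_*$ for $t>\max F$.*

*Proof.* Let $\varphi^n_t(z)$ be the quantity in (2) when $z_t$ is replaced by $1$ for $|t|>n$. Families are finite, so bounded convergence gives $\varphi_t^n(z)\to\varphi_t$ and $\varphi^n_t(0)\to\varphi_*$.

The random products that define $\varphi_t^n(z)$ and $\varphi^n_t(0)$ differ only if the family has a member at a time in $F$. Hence
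$$0\le\varphi_t^n(z)-\varphi_t^n(0)\le\sum_{u\in F}\nu_{u-t},$$
where $\nu_k=0$ for $k<0$. The bound is summable in $t$. Since $\log g$ is Lipschitz on $[0,1]$, dominated convergence applies. ∎

For $\pi=1$ put $f_\emptyset=f(0)$, $\Gamma(s)=\log\{g(f_\emptyset s)/g(0)\}$ and $H(s)=f(f_\emptyset s)/f_\emptyset$. With $\psi_t=\varphi_t/f_\emptyset$, Lemma A.2 becomes
$$\Lambda(z)=\sum_{t\in F}\Gamma(\psi_t),\qquad \psi_t=z_tH(\psi_{t+1},\psi_{t+2},\dots),\qquad H(0)=1. \tag{3}$$

**Lemma A.3.** *Equivalent models with the same reporting probability are equal.*

*Proof.* By Lemma A.1 we may take $\pi=1$. The choice $F=\{0\}$ in (3) determines $\Gamma$ on $[0,1]$, and $\Gamma$ is strictly increasing.

Let $F=\{0,\dots,n\}$. Setting $z_0$ to zero lowers $\Lambda$ by exactly $\Gamma(\psi_0)$. So $\Lambda$ determines $\psi_0$ for small $z$, and by shift invariance it determines every $\psi_t$. All small nonnegative vectors $(\psi_1,\dots,\psi_n)$ occur, because we can solve $z_t=\psi_t/H(\psi_{t+1},\dots)$. Thus all Taylor coefficients of $H$ are determined.

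The convex function $r\mapsto H(r,r,\dots)$ has the fixed point $1/f_\emptyset$, with left derivative $m<1$ there. Hence $1/f_\emptyset$ is its smallest fixed point. This determines $f_\emptyset$ and $f$. Finally, $\Gamma$ and $g(1)=1$ determine $g$. ∎

Now let $\pi<1$. Define the tilted PGFs
$$f_*(s)=\frac{f(\varphi_*s)}{f(\varphi_*,\varphi_*,\dots)},\qquad g_*(s)=\frac{g(\varphi_*s)}{g(\varphi_*)},$$
and put $G(y)=\log g_*(1+y)$. Substituting $x_t=\pi z_t/(1-\pi)$ and $\varphi_t=\varphi_*(1+\eta_t)$ in Lemma A.2 gives
$$\Lambda=\sum_tG(\eta_t),\qquad 1+\eta_t=(1+x_t)\,f_*(1+\eta_{t+1},1+\eta_{t+2},\dots). \tag{4}$$

The tilted laws have exponential moments and the same supports as the original laws. Let $a_k$, $b_{kl}$ and $b_{kln}$ be the factorial moments of orders one, two and three of $\xi$ under $f_*$. Tilting by the decreasing function $\varphi_*^N$ cannot increase the mean of $N$, so $\sum_ka_k\le m<1$.

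The PGF $f_*$ again has the form in Assumption 2. Its factorial moments are therefore finitely many constants multiplied by products of the $w_k$. A higher moment vanishes whenever one of the corresponding means does. Hence, for some $M<\infty$,
$$b_{kl}\le Ma_ka_l,\qquad b_{kln}\le Ma_ka_la_n. \tag{5}$$

Let $r_0=1$, $r_k=\sum_{l\ge1}a_lr_{k-l}$ for $k\ge1$, and $r_k=0$ for $k<0$. Put $\rho=\sum_kr_k<\infty$ and
$$h(i,j)=\sum_{k,l}b_{kl}\,r_{i-k}r_{j-l}+1\{i=0<j\}\,r_j+1\{j=0<i\}\,r_i .$$
By (5), $0\le h(i,j)\le(M+1)r_ir_j$.

With derivatives taken in $x$ at $x=0$, write
$$\mu=\partial_0\Lambda,\qquad C(k)=\partial_0\partial_k\Lambda,\qquad J(j,k)=\partial_0\partial_j\partial_k\Lambda .$$
Define the tails $\bar r(K)=\sum_{k\ge K}r_k$ and $\bar C(K)=\sum_{k\ge\max(K,1)}C(k)$.

**Lemma A.4.** *Let $\vartheta\in\mathcal M$, with $\pi<1$ and $m>0$. Then $\Lambda$ is analytic near $x=0$, $\mu>0$, and $C$ is absolutely summable. There is $c_0>0$ such that*
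$$\bar C(K)\ge c_0\,\bar r(K)>0\qquad\text{for all }K\ge1. \tag{6}$$
*For each $n\ge0$, as $K\to\infty$,*
$$\sum_{j\ge K}J(j,j+n)=\sum_{i\ge0}h(i,i+n)\,\bar C(K-i)+o(\bar r(K)). \tag{7}$$

*Proof.* For sequences in $\ell^1(\mathbb Z)$ define
$$(Ax)_t=\sum_ka_kx_{t+k},\qquad B(x,y)_t=\sum_{k,l}b_{kl}x_{t+k}y_{t+l},$$
and define $B_3$ from $b_{kln}$ in the same way. Put $R=(I-A)^{-1}$ and $Q=AR=R-I$, so that $(Rx)_t=\sum_kr_kx_{t+k}$. Products of sequences are pointwise.

The recursion in (4) reads
$$\eta=x+(1+x)\{A\eta+\tfrac12B(\eta,\eta)+\tfrac16B_3(\eta,\eta,\eta)+\cdots\}. \tag{8}$$
The series converges on a ball of $\ell^1$, because $N$ has exponential moments under $f_*$. Also $\|A\|<1$. By the analytic implicit function theorem, (8) has a small solution that is analytic in $x$. This solution vanishes to the right of $F$, so backward recursion shows that it is the solution in (4).

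*The expansion.* Put $S=xQx+\frac12B(Rx,Rx)$. The terms of $\eta$ of degrees one, two and three are
$$Rx,\qquad RS,\qquad R\{xQS+B(Rx,RS)+\tfrac12xB(Rx,Rx)+\tfrac16B_3(Rx,Rx,Rx)\}.$$
Let $c_i=G^{(i)}(0)$. Since $\sum_t(Ry)_t=\rho\sum_ty_t$, we get $\mu=c_1\rho>0$. The quadratic term of $\Lambda$ is $\frac12C[x,x]$, where
$$C[x,y]=\sum_t\big\{\mu\,\big(xQy+yQx+B(Rx,Ry)\big)+c_2\,Rx\,Ry\big\}_t=\sum_{t,u}C(t-u)x_ty_u. \tag{9}$$
The cubic term of $\Lambda$ is $C[x,S]+E(x)$, where
$$E(x)=\sum_t\Big\{-\mu SQx+\frac\mu2xB(Rx,Rx)+\frac\mu6B_3(Rx,Rx,Rx)+\frac{c_3}6(Rx)^3\Big\}_t .$$

*Proof of (6).* By (5) and (9), $C$ is absolutely summable. Since $b_{kl}\ge0$, we have for $k\ge1$
$$C(k)\ge\mu r_k+c_2\sum_{l\ge0}r_lr_{l+k}.$$
Summed over $k\ge K$, the last series is at most $\rho\,\bar r(K)$. Hence
$$\bar C(K)\ge\rho\min(c_1,c_1+c_2)\,\bar r(K).$$
Here $c_1$ and $c_1+c_2$ are the mean and the variance of $g_*$. Both are positive because $0<g(0)<1$. Finally, some $a_k$ is positive and $r_{jk}\ge a_k^j$ for all $j$, so $\bar r(K)>0$.

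*Proof of (7).* By (5), the coefficients of $E$ are bounded in absolute value by a constant times those of $\sum_t(Rx)_t^3$. Also $\partial_j\partial_kS_t=h(j-t,k-t)$. Therefore
$$J(j,k)=\sum_t\big\{C(t)h(j-t,k-t)+C(j-t)h(-t,k-t)+C(k-t)h(-t,j-t)\big\}+O\Big(\sum_{l\ge0}r_lr_{l+j}r_{l+k}\Big),$$
uniformly in $j$ and $k$.

Let $k=j+n$, $j\ge K$ and $\epsilon_K=\sup_{i\ge K}(r_i+|C(i)|)$, which tends to zero. The second and third terms in the braces vanish unless $t\le0$. These two terms, the part $t\le0$ of the first term, and the remainder are together at most a constant times
$$\epsilon_K\sum_{l\ge0}(r_l+|C(l)|)(r_{l+j}+r_{l+k}).$$
The sum of this bound over $j\ge K$ is $O(\epsilon_K\bar r(K))$.

What remains is $\sum_{j\ge K}\sum_{t\ge1}C(t)h(j-t,j+n-t)$. Setting $i=j-t$ gives (7). ∎

**Lemma A.5.** *Let $\vartheta\in\mathcal M$ have $\pi<1$. If $\vartheta$ is equivalent to some $\tilde\vartheta\in\mathcal M$ with $\tilde\pi=1$, then $\vartheta$ is exceptional.*

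*Proof.* We may assume $m>0$. The common function $\Lambda$ has both forms (3) and (4). Rescaling $z$ and $\psi$ by the same constant preserves the form of (3), so we write (3) in the variable $x$.

Let $p_k\ge0$ and $p_{kl}\ge0$ be the first and second derivatives of the rescaled $H$ at zero. Differentiating (3) gives $\Gamma'(0)=\mu$ and, for $1\le j\le k$,
$$C(k)=\mu p_k,\qquad J(j,k)=\mu\big(p_{jk}+1\{j<k\}\,p_jp_{k-j}\big). \tag{10}$$

By Assumption 2 for $\tilde\vartheta$, there are constants $\gamma_1,\gamma_2\ge0$ with $p_j=\gamma_1\tilde w_j$ and $p_{jk}=\gamma_2\tilde w_j\tilde w_k$ for $j,k>\tilde L$. By (6), $\gamma_1>0$. Hence $p_{jk}$ is a constant multiple of $p_jp_k$ for large $j$ and $k$, and
$$\sum_{j\ge K}p_{j,j+n}=o(\bar C(K)).$$
Combining this with (6), (7) and (10), we obtain for every $n\ge0$
$$\lim_{K\to\infty}\ \sum_{i\ge0}h(i,i+n)\,\frac{\bar C(K-i)}{\bar C(K)}=\begin{cases}0,&n=0,\\ p_n,&n\ge1.\end{cases} \tag{11}$$

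*Step 1: $N\le1$.* By (10), $C(k)\ge0$ for $k\ge1$, so every ratio in (11) is at least $1$. The case $n=0$ then forces $h(i,i)=0$ for all $i$.

Suppose that $\mathbb P(N\ge2)>0$. Then $b_{kl}>0$ for some $k$ and $l$, and so $a_k,a_l>0$. For $i=kl$ we get
$$h(i,i)\ge b_{kl}\,r_{k(l-1)}\,r_{l(k-1)}\ge b_{kl}\,a_k^{l-1}a_l^{k-1}>0,$$
a contradiction.

*Step 2: the imports are Poisson.* Now all $b_{kl}$ vanish, so $h(i,i+n)=1\{i=0\}\,r_n$ for $n\ge1$. Thus (11) gives $p_n=r_n$. Fix $n\ge1$ with $r_n>0$, and take $F=\{0,n\}$.

Equation (8) reduces to $\eta=R(x+xA\eta)$, with solution
$$\eta_t=r_{n-t}\,x_n+r_{-t}\,x_0(1+r_nx_n).$$
Setting $x_n=0$ shows that $\Gamma(x_0)=\sum_{l\ge0}G(r_lx_0)$. Now differentiate $\Lambda$ in $x_n$ at $x_n=0$, once using (4) and once using (3). This gives
$$\sum_tr_{n-t}\,G'(r_{-t}x_0)+r_nx_0\Gamma'(x_0)=\mu+p_nx_0\Gamma'(x_0).$$
The terms containing $\Gamma'$ cancel. Comparing the coefficients of $x_0^i$ yields
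$$c_{i+1}\sum_{l\ge0}r_l^{\,i}\,r_{l+n}=0\qquad\text{for all }i\ge1 .$$
The sum is at least $r_n>0$. So $G$ is linear, and $g_*$ and $g$ are Poisson PGFs. ∎

**Lemma A.6.** *Among models that satisfy Assumption 1, convergence in $d$ implies pointwise convergence of each $\Psi_p$, and convergence in total variation of the law of $(Y_1,\dots,Y_T)$.*

*Proof.* Fix $z$ as in (2), and let $F$ now be the set where $z_t\ne1$. Under convergence in $d$, the functions $f$ and $g$ converge uniformly. By backward induction each $\varphi_t$ converges.

Moreover $\lambda$ converges, and $(m_k)$ converges in $\ell^1$. Since the limit has $m<1$, the sequence $(\nu_k)$ also converges in $\ell^1$. The bound
$$|1-g(\varphi_t)|\le2\lambda\sum_{u\in F}\nu_{u-t}$$
therefore controls the tail of the product in (2) uniformly, and the joint PGFs converge. On a countable space this implies convergence in total variation. ∎

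*Proof of Theorem 3.2.* Put $\theta=\pi/\tilde\pi$. If $N=0$, take $\tilde g(s)=g(1-\theta+\theta s)$ and no offspring.

Otherwise let $N\le1$ and let the imports be Poisson. In (2) put $y_t=1-z_t$ and $\zeta_t=\sum_km_k(1-\varphi_{t+k})$. Then $1-\varphi_t=\zeta_t+\pi y_t(1-\zeta_t)$. Solving this linear relation gives
$$\zeta_t=\sum_{k\ge1}\pi\nu_k\,y_{t+k}(1-\zeta_{t+k}),\qquad \log\mathbb E\prod_tz_t^{Y_t}=-\frac{\pi\lambda}{1-m}\sum_ty_t(1-\zeta_t).$$
So the law depends only on $\pi\lambda/(1-m)$ and on $(\pi\nu_k)_{k\ge1}$.

With $m(s)=\sum_km_ks^k$ we have $\sum_{k\ge1}\nu_ks^k=m(s)/\{1-m(s)\}$. Define
$$\tilde m(s)=\frac{\theta m(s)}{1-(1-\theta)m(s)},\qquad \tilde\lambda=\theta\lambda\,\frac{1-\tilde m(1)}{1-m}.$$
The series $\tilde m(s)$ has nonnegative coefficients, and $\tilde m(1)<1$. It therefore defines a model with $\tilde N\le1$, which satisfies Assumption 2 with $\tilde L=0$. Since $\tilde\nu_k=\theta\nu_k$ for $k\ge1$, this model with Poisson($\tilde\lambda$) imports is equivalent to $\vartheta$. ∎

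*Proof of Theorem 3.1.* Let $\tilde\vartheta\in\mathcal M$ be equivalent to $\vartheta$.

If $\pi<\tilde\pi$, Lemmas A.1 and A.5 show that $\vartheta$ is exceptional, contrary to the hypothesis.

If $\tilde\pi<\pi$, the same lemmas show that $\tilde\vartheta$ is exceptional. Theorem 3.2 then gives an equivalent exceptional model with reporting probability $\pi$. By Lemma A.3 that model equals $\vartheta$, which is again a contradiction.

Hence $\tilde\pi=\pi$, and Lemma A.3 gives $\tilde\vartheta=\vartheta$. ∎

*Proof of Proposition 3.3.* Apply (2) with $z_t=1-y_t\in[0,1]$. Put $e_t=\{1+b(1-\varphi_{t+1})\}^{-1}$ and $f_t=f(\varphi_{t+1},\varphi_{t+2},\dots)$. Then
$$f_t=e_t(1-\delta+\delta f_{t+1}),\qquad \varphi_t=(1-\pi y_t)f_t .$$
Define $V_t=\prod_{u\ge t}e_u^{-1}$ and $U_t=f_tV_t$. The joint PGF equals $\lim_{t\to-\infty}V_t^{-\alpha}$, and
$$V_t=V_{t+1}+b(V_{t+1}-U_{t+1})+\pi b\,y_{t+1}U_{t+1},\qquad U_t=(1-\delta)V_{t+1}+\delta U_{t+1}.$$
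In terms of $d_t=(1-\delta)(V_t-U_t)$ these equations become
$$U_t=U_{t+1}+d_{t+1},\qquad d_t=(b+\delta)\,d_{t+1}+\pi b(1-\delta)\,y_{t+1}U_{t+1},$$
with $U_t=1$ and $d_t=0$ for large $t$. As $t\to-\infty$ we have $d_t\to0$, so $V_t$ and $U_t$ have the same limit. This limit depends only on $b+\delta$ and $\pi b(1-\delta)$. ∎

*Proof of Theorem 4.1.* For each $p$, the ergodic theorem and Scheffé's lemma show that the empirical law of $(Y_t,\boldsymbol Z_{t,p})$ converges almost surely in total variation. All moments are bounded by one, so $\|\widehat\Psi-\Psi(\vartheta_0)\|\to0$ almost surely. By the definition of the minimizer,
$$\|\Psi(\widehat\vartheta_T)-\Psi(\vartheta_0)\|\le2\|\widehat\Psi-\Psi(\vartheta_0)\|. \tag{12}$$

By Lemma A.6 and dominated convergence, $\Psi$ is continuous on $\Theta$. If $\Psi(\vartheta)=\Psi(\vartheta_0)$ in $\mathcal H$, the moments agree for all $(u,\boldsymbol v)$ by continuity, and Theorem 3.1 gives $\vartheta=\vartheta_0$. Compactness of $\Theta$ completes the proof. ∎

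*Proof of Theorem 4.2.* We use the Efron-Stein inequality (Boucheron et al., 2013, Theorem 3.1). For a square-integrable function $\Phi$ of independent variables, it gives $\operatorname{Var}\Phi\le\sum_s\mathbb E|\Phi-\Phi_s|^2$ whenever $\Phi_s$ does not depend on the $s$th variable.

Let the $s$th variable consist of the families imported at time $s$, with their reporting indicators. Let $n_s$ be their total size, and let $n_s^T$ be the number of their members at times $1,\dots,T$. Deleting these families changes $T\widehat\Psi_p$ by at most $2(p+1)n_s^T$. By stationarity,
$$\sum_s\mathbb E(n_s^T)^2\le\sum_s\mathbb E(n_sn_s^T)=T\,\mathbb En_0^2 ,$$
and $\mathbb En_0^2$ is finite under the second-moment assumption. The bias of $\widehat\Psi_p$ is at most $p/T$. Summing over $p$ gives
$$\mathbb E\|\widehat\Psi-\Psi(\vartheta(\tau_0))\|^2=O(1/T).$$

By Theorem 3.1, the map $\tau\mapsto\Psi(\vartheta(\tau))$ is one-to-one. The rank of its derivative is lower semicontinuous, so it is locally constant on a dense open set $U_0$.

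Suppose that the rank were below $q$ at a point of $U_0$. Near that point the kernel would contain a continuous nonvanishing vector field. By Peano's theorem this field has a nonconstant integral curve, and $\Psi$ would be constant along it. This contradicts injectivity, so the derivative is injective on $U_0$.

For $\tau_0\in U_0$, this fact and compactness give $c>0$ such that
$$\|\Psi(\vartheta(\tau))-\Psi(\vartheta(\tau_0))\|\ge c\,|\tau-\tau_0|$$
on the set over which we minimize. The claim now follows from (12). ∎

*Proof of Proposition 5.1.* The imports are Poisson. So the $i$th factorial cumulant of $Y_1+\dots+Y_n$ is $\lambda\pi^i$ times the sum, over all founding times, of the expected number of ordered $i$-tuples of distinct family members in $[1,n]$.

For a fixed family, each tuple lies in $[1,n]$ for $n-O(1)$ founding times, and for at most $n$ of them. By dominated convergence,
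$$\kappa_i=\lambda\pi^i\,\mathbb E[\Sigma(\Sigma-1)\cdots(\Sigma-i+1)],$$
where $\Sigma$ is the family size.

The variable $\Sigma$ has the Borel distribution. With $\sigma=1/(1-m)$, its first three moments are $\sigma$, $\sigma^3$ and $3\sigma^5-2\sigma^4$. Hence
$$\frac{\kappa_2}{\kappa_1}=\pi(\sigma^2-1),\qquad \frac{\kappa_1\kappa_3}{\kappa_2^2}=\frac{3\sigma^2+4\sigma+2}{(\sigma+1)^2}=2+\Big(\frac{\sigma}{\sigma+1}\Big)^2 .$$
Thus $\beta=1/(\sigma+1)$, and both formulas follow. ∎
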